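\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\AdS}{AdS}
\DeclareMathOperator{\Ein}{Ein}

\begin{document}

\title[Quasi-Fuchsian AdS representations: a short proof]
{A short proof that quasi-Fuchsian AdS representations are Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.~Barbot showed that a faithful and discrete representation of a cocompact
lattice of $\SO_0(1,n)$ into $\SO_0(2,n)$ is Anosov as soon as it preserves an
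acausal $(n-1)$-sphere at the boundary of anti-de Sitter space. We give a short
proof, which checks the definition directly by estimating norms of matrices.
Beyond linear algebra and elementary hyperbolic geometry, it uses only the
Borsuk--Ulam theorem and the Morse lemma in $\HH^n$.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the main theorem of T.~Barbot's paper
\cite{Bar}, which was published in \cite{BM} together with its converse, due to
Q.~M\'erigot \cite{Mer}. As in these papers, lattices are cocompact; here they
may have torsion. A representation into $\SO_0(2,n)$ is \emph{quasi-Fuchsian
with acausal limit set} if it is injective, has discrete image, and leaves
invariant an acausal topological $(n-1)$-sphere $\Lambda$ in the boundary
$\Ein_n$ of $\AdS_{n+1}$.

\begin{theo}[Barbot]\label{main}
Let $\Gamma$ be a cocompact lattice in $\SO_0(1,n)$ and let
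$\rho:\Gamma\to\SO_0(2,n)$ be quasi-Fuchsian with acausal limit set. Then $\rho$
is $(\SO_0(2,n),\cY)$-Anosov.
\end{theo}

The proof in \cite{Bar} goes through globally hyperbolic spacetimes, the
structure of the boundary of the convex hull, Dirichlet domains, a Hilbert metric
and an orbit equivalence between two geodesic flows. The theorem can now also be
deduced from more general results of Danciger, Gu\'eritaud and Kassel
\cite{DGK1,DGK2} or, if $\rho$ is irreducible, of Zimmer \cite{Zim}. On that road
one first needs cocompactness of the action on the convex hull, which comes from
an invariant hypersurface and cohomological dimension. One then studies the
Hilbert geometry of an invariant open convex domain, and concludes with a general
criterion for Anosov representations, such as \cite[Proposition~4.10]{GW} in the
irreducible case.

None of these tools is needed below, and the Fuchsian case requires no separate
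treatment. Cocompactness follows from the Borsuk--Ulam theorem. The Morse lemma
then shows that the operator norm is multiplicative, up to a bounded factor, along
geodesics of $\HH^n$. This one estimate gives the existence, continuity and
injectivity of the boundary map. Since large elements of $\rho(\Gamma)$ are almost
of rank one, it also gives the expansion.

We keep from \cite{Bar} the general plan (convex hull, cocompactness, boundary
map, expansion) and the iteration which produces an exponential rate.
Proposition~\ref{rankone} is a form of Barbot's ``no balanced distortion''. We
prove it by taking limits of normalized matrices, a device which goes back to
Furstenberg and is common in convex projective geometry. The scalar product was
used as a substitute for a distance on the convex hull by Glorieux and Monclair
\cite{GM}. Propositions~\ref{norm} and~\ref{mult} have close relatives in Hilbert
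geometry, where distances are compared with singular values; see \cite{DGK2} and
the work of Islam and Weisman \cite{IW}. The surjectivity of proper maps with
uniformly bounded fibers, which we reprove in \S\ref{s.cocompact}, is a classical
idea of Borsuk.

\section{Anosov representations}

\subsection{Definitions}
Write vectors of $V=\RR^{2,n}$ as $x=(x',x'')\in\RR^2\times\RR^n$. To work with
positive numbers we use the opposite of the usual scalar product:
\[ b(x,y)=x'\cdot y'-x''\cdot y''. \]
Thus $\AdS_{n+1}=\{b(x,x)=1\}$. We denote by $|\cdot|$ the Euclidean norm and by
$\|\cdot\|$ the operator norm. Then $|b(x,y)|\le|x||y|$. If $g\in\SO_0(2,n)$ and
$J$ is the matrix of $b$, then $g^{-1}=J\,{}^t\!g\,J$, so that
$\|g^{-1}\|=\|g\|\ge1$.

The space $\Ein_n$ of isotropic rays is identified with the set of isotropic
vectors of Euclidean norm $1$, on which $g$ acts by $\hat g(\xi)=g\xi/|g\xi|$. The
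pairs of points joined by a spacelike geodesic of $\AdS_{n+1}$ form the set
\[ \cY=\{(\xi,\eta)\in\Ein_n\times\Ein_n : b(\xi,\eta)>0\}, \]
and acausality of $\Lambda$ means that
\begin{equation}\label{acausal}
b(\xi,\eta)>0\quad\text{for all distinct }\xi,\eta\in\Lambda .
\end{equation}

Let $\phi^t$ be the geodesic flow on $\T^1\HH^n$. For $v\in\T^1\HH^n$, let $v(t)$
be the base point of $\phi^tv$ and let $v^\pm=v(\pm\infty)\in\partial\HH^n$.
Labourie's definition \cite{Lab} asks for a flow-invariant section of the flat
$\cY$-bundle, along which the flow expands the first factor and contracts the
second. Lifted to $\T^1\HH^n$, as in \cite{Mer} and \cite[\S2]{Bar}, it reads as
follows.

\begin{defi}\label{anosov}
The representation $\rho$ is \emph{$(\SO_0(2,n),\cY)$-Anosov} if there are a
continuous, equivariant, flow-invariant map $(\ell^+,\ell^-):\T^1\HH^n\to\cY$, a
continuous equivariant family of Riemannian metrics $g^v$ defined near
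$\ell^\pm(v)$ in $\Ein_n$, and constants $C,a>0$ such that for all $v$ and all
$t\ge0$:
\begin{align*}
g^{v}(w,w)&\le Ce^{-at}g^{\phi^tv}(w,w)&&\text{for }w\in\T_{\ell^+(v)}\Ein_n,\\
g^{\phi^tv}(w,w)&\le Ce^{-at}g^{v}(w,w)&&\text{for }w\in\T_{\ell^-(v)}\Ein_n.
\end{align*}
\end{defi}

\subsection{Two classical theorems}
These are the only results we quote.

\smallskip
\noindent\emph{Borsuk--Ulam theorem} \cite{Bor}. Every continuous map
$\Sph^k\to\RR^k$ takes the same value at some pair of antipodal points. Since
$\Sph^k$ minus a point is homeomorphic to $\RR^k$, it follows that \emph{a
continuous map $\Sph^k\to\Sph^k$ which never identifies antipodal points is onto.}

\smallskip
\noindent\emph{Morse lemma} \cite[Theorem III.H.1.7]{BH}. For every $\lambda\ge1$
there is $R$ such that, if a map $c:[0,T]\to\HH^n$, continuous or not, satisfies
\[ \lambda^{-1}|s-t|-\lambda\le d(c(s),c(t))\le\lambda|s-t|+\lambda
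\quad\text{for all }s,t, \]
then its image is at Hausdorff distance less than $R$ from the segment
$[c(0),c(T)]$.

\subsection{Conventions}
From now on $\Gamma$, $\rho$ and $\Lambda$ are as in Theorem~\ref{main}. We write
$\gamma x$, $\|\gamma\|$ and $\hat\gamma$, omitting $\rho$. The notation
$A\lesssim B$ means $A\le CB$, where $C$ depends only on $\Gamma,\rho,\Lambda$ and
on the base points and compact sets that have been fixed. We write $A\asymp B$ if
$A\lesssim B\lesssim A$.

Fix $o\in\HH^n$ and $r\ge1$ such that the translates of the closed ball
$D=\overline B(o,r)$ cover $\HH^n$. The continuous functions
\[ \chi_\gamma(p)=\max\{0,\,2r-d(p,\gamma o)\}\qquad(\gamma\in\Gamma) \]
have locally finite supports and no common zero, and
$\chi_{\alpha\gamma}(\alpha p)=\chi_\gamma(p)$.

We write $\gamma\to\infty$ when $\gamma$ leaves every finite subset of $\Gamma$.
This is equivalent to $d(o,\gamma o)\to\infty$ and, as $\rho$ is faithful and
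discrete, to $\|\gamma\|\to\infty$. Cutting $[o,\gamma o]$ into pieces of length
at most $1$ expresses $\gamma$ as a product of at most $d(o,\gamma o)+1$ elements
of the finite set $\{\alpha: d(o,\alpha o)\le2r+1\}$. Hence
\begin{equation}\label{growth}
\log\|\gamma\|\lesssim d(o,\gamma o)+1 .
\end{equation}

\section{Dynamical properties}

Let $K\subset V$ be the convex cone of finite nonnegative combinations of elements
of $\Lambda$, and let $X=K\cap\AdS_{n+1}$ be the \emph{convex hull}. Both are
$\Gamma$-invariant.

\begin{lemma}\label{cone}
For nonzero $x,y\in K$ we have $b(x,y)\ge0$, with equality if and only if $x$ and
$y$ are positive multiples of the same element of $\Lambda$. The sets $K$ and $X$
are closed, $X$ is not empty, and for every compact $Q\subset X$:
\begin{equation}\label{compare}
b(x,y)\asymp|y|\qquad(x\in Q,\ y\in K).
\end{equation}
\end{lemma}

\begin{proof}
Let $x=\sum s_i\xi_i$ and $y=\sum t_j\eta_j$ be nonempty sums with $s_i,t_j>0$ and
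$\xi_i,\eta_j\in\Lambda$. By \eqref{acausal}, $b(x,y)=\sum s_it_jb(\xi_i,\eta_j)$
is nonnegative, and vanishes exactly when all the $\xi_i$ and $\eta_j$ coincide.
This proves the first claim. Taking $y=x$, it also shows that such a sum is never
$0$. So $K$ is the cone over a compact set avoiding $0$, the affine convex hull of
$\Lambda$. Therefore $K$ and $X$ are closed. If $\xi\ne\eta$ lie in $\Lambda$, a
multiple of $\xi+\eta$ lies in $X$. Finally, no element of $X$ is isotropic, so
$b$ is positive on the compact set $Q\times\{y\in K:|y|=1\}$. This gives
\eqref{compare}.
\end{proof}

The cone $K$ need not span $V$. The next lemma controls the missing directions.

\begin{lemma}\label{perp}
The form $b$ is positive definite on the $b$-orthogonal $K^\perp$. Consequently
$K\cup K^\perp$ spans $V$, and $|\gamma u|\lesssim|u|$ for $\gamma\in\Gamma$ and
$u\in K^\perp$.
\end{lemma}

\begin{proof}
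Points $\xi\in\Ein_n$ satisfy $|\xi'|^2=|\xi''|^2=1/2$. If $\xi,\eta\in\Lambda$
and $\xi''=\eta''$, then $b(\xi,\eta)\le0$, so $\xi=\eta$. Thus $\xi\mapsto\xi''$
is an injection of $\Lambda\approx\Sph^{n-1}$ into the sphere of radius $1/\sqrt2$
in $\RR^n$. By Borsuk--Ulam it is onto.

Suppose that $u\in K^\perp$ is nonzero and $b(u,u)\le0$. Rescale it so that
$|u'|\le|u''|=1/\sqrt2$, and take $\xi\in\Lambda$ with $\xi''=u''$. Then
$b(\xi,u)=0$ reads $\xi'\cdot u'=1/2$, which forces $u'=\xi'$. Hence
$u\in\Lambda$, and in the same way $-u\in\Lambda$. As $b(u,-u)=0$, this
contradicts \eqref{acausal}. The consequences hold because $K^\perp$ is
nondegenerate and $\Gamma$ preserves a positive definite form on it.
\end{proof}

\begin{prop}\label{norm}
For every compact $Q\subset X$:
\[ b(\alpha x,\beta y)\asymp\|\alpha^{-1}\beta\|
\qquad(x,y\in Q,\ \alpha,\beta\in\Gamma). \]
\end{prop}

\begin{proof}
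Put $\gamma=\alpha^{-1}\beta$. The left side is $b(x,\gamma y)$, which is
$\lesssim\|\gamma\|$. Conversely, for $u\in K$, two applications of
\eqref{compare} give
\[ |\gamma u|\lesssim b(x,\gamma u)=b(\gamma^{-1}x,u)\le|\gamma^{-1}x|\,|u|
\lesssim b(y,\gamma^{-1}x)\,|u|=b(x,\gamma y)\,|u| . \]
The bound $|\gamma u|\lesssim b(x,\gamma y)|u|$ also holds for $u\in K^\perp$, by
Lemma~\ref{perp} and because $1\le|\gamma y|\lesssim b(x,\gamma y)$. Apply it to a
fixed basis of $V$ contained in $K\cup K^\perp$.
\end{proof}

Let $\eps(\gamma)=\|{\wedge^2}\gamma\|/\|\gamma\|^2\le1$. This is the ratio of the
second singular value of $\rho(\gamma)$ to the first.

\begin{prop}\label{rankone}
$\eps(\gamma)\to0$ as $\gamma\to\infty$.
\end{prop}

\begin{proof}
By compactness, it suffices to show that any limit $A$ of matrices
$\rho(\gamma_k)/\|\gamma_k\|$ with $\gamma_k\to\infty$ has rank at most one. We
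have $AK\subset K$ and $b(Ax,Ay)=\lim b(x,y)/\|\gamma_k\|^2=0$ for all $x,y$. By
Lemma~\ref{cone}, $AK$ lies in a line. By Lemma~\ref{perp}, $A$ vanishes on
$K^\perp$, so $AV$ lies in the same line.
\end{proof}

\section{The action on the convex hull}

Fix a point $x_0\in X$.

\subsection{Cocompactness}\label{s.cocompact}

\begin{prop}\label{cocompact}
There is a compact set $Q\subset X$ containing $x_0$ such that $X=\Gamma Q$.
\end{prop}

\begin{proof}
By Lemma~\ref{cone}, the vector $\sum_\gamma\chi_\gamma(p)\,\gamma x_0$ has a
unique positive multiple $F(p)$ in $X$. This defines a continuous equivariant map
$F:\HH^n\to X$. If $p\in\alpha D$ and $q\in\beta D$, Proposition~\ref{norm} for
the compact set $F(D)$ gives $b(F(p),F(q))\asymp\|\alpha^{-1}\beta\|$. Hence
\begin{equation}\label{proper}
b(F(p),F(q))\to\infty\quad\text{uniformly as }d(p,q)\to\infty .
\end{equation}
On the other hand, for $x,y\in\AdS_{n+1}$:
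\begin{equation}\label{fiber}
x''=y''\ \Longrightarrow\ b(x,y)\le1 .
\end{equation}
Indeed, in that case $|x'|=|y'|$, so $b(x,y)\le|x'|^2-|x''|^2$.

We claim that the map $f:\HH^n\to\RR^n$, $f(p)=F(p)''$, is onto. We have
$1+2|f(p)|^2=|F(p)|^2$, which tends to infinity with $d(o,p)$ by \eqref{proper}.
So $f$ extends continuously to the one-point compactifications, with
$f(\infty)=\infty$. By \eqref{proper} and \eqref{fiber}, there is $L>0$ such that
$f(p)\ne f(q)$ whenever $d(p,q)\ge L$. Identify $\RR^n=\T_o\HH^n$ with $\HH^n$ by
$u\mapsto\exp_o(Lu)$, and $\RR^n\cup\{\infty\}$ with $\Sph^n$ by stereographic
projection. The antipodal map becomes $u\mapsto-u/|u|^2$. An antipodal pair is
therefore either $\{o,\infty\}$, or a pair of points of $\HH^n$ at distance
$L(|u|+1/|u|)\ge L$. No such pair is identified by $f$, and the claim follows from
Borsuk--Ulam.

Now let $x\in X$. Choose $p$ with $f(p)=x''$, and $\gamma$ with $p\in\gamma D$. By
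\eqref{compare} for the compact set $F(D)$, and by \eqref{fiber},
\[ |\gamma^{-1}x|\lesssim b(F(\gamma^{-1}p),\gamma^{-1}x)=b(F(p),x)\le1 . \]
So we may take for $Q$ the intersection of $X$ with a large closed ball.
\end{proof}

\subsection{Norms along geodesics}

\begin{prop}\label{mult}
For all $\alpha,\beta,\gamma\in\Gamma$ such that $\beta o$ is at distance at most
$2r$ from the segment $[\alpha o,\gamma o]$:
\[ \|\alpha^{-1}\gamma\|\asymp\|\alpha^{-1}\beta\|\,\|\beta^{-1}\gamma\| . \]
\end{prop}

\begin{proof}
We may assume $\alpha=1$. By Proposition~\ref{norm}, only finitely many $\gamma$
satisfy $b(x_0,\gamma x_0)\le1$, and each of them allows finitely many $\beta$. So
we may also assume $b(x_0,\gamma x_0)=\cosh T$ with $T>0$. Then
$\gamma x_0=(\cosh T)x_0+(\sinh T)u$, where $b(x_0,u)=0$ and $b(u,u)=-1$. The
points
\[ x_t=(\cosh t)x_0+(\sinh t)u\qquad(0\le t\le T) \]
satisfy $b(x_s,x_t)=\cosh(s-t)$. They are nonnegative combinations of $x_0$ and
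$\gamma x_0$, so they lie in $X$. Using Proposition~\ref{cocompact}, choose
$\gamma_t\in\Gamma$ such that $x_t\in\gamma_tQ$, with $\gamma_0=1$ and
$\gamma_T=\gamma$. Proposition~\ref{norm} gives
\begin{equation}\label{track}
\|\gamma_s^{-1}\gamma_t\|\asymp e^{|s-t|}.
\end{equation}

For $|s-t|\le1$ this confines $\gamma_s^{-1}\gamma_t$ to a fixed finite set. By
the triangle inequality, $d(\gamma_so,\gamma_to)\lesssim|s-t|+1$ for all $s,t$.
Conversely, \eqref{track} and \eqref{growth} give
$|s-t|\lesssim d(\gamma_so,\gamma_to)+1$. Hence the Morse lemma applies to
$t\mapsto\gamma_to$, with constants independent of $\gamma$. It provides $t$ such
that $d(\beta o,\gamma_to)\le R+2r$. Then $\beta^{-1}\gamma_t$ belongs to a fixed
finite set, and by \eqref{track}
\[ \|\beta\|\,\|\beta^{-1}\gamma\|\asymp\|\gamma_t\|\,\|\gamma_t^{-1}\gamma\|
\asymp e^te^{T-t}\asymp\|\gamma\| . \qedhere \]
\end{proof}

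\subsection{The boundary map}
Let $u_\gamma=\gamma x_0/|\gamma x_0|$, a unit vector of $K$. By \eqref{compare}
and Proposition~\ref{norm},
\begin{equation}\label{orbit}
|\gamma x_0|\asymp b(x_0,\gamma x_0)\asymp\|\gamma\| .
\end{equation}

\begin{prop}\label{boundary}
There is a continuous, equivariant, injective map
$\jmath:\partial\HH^n\to\Lambda$ such that $u_{\gamma_k}\to\jmath(z)$ whenever
$\gamma_ko\to z$.
\end{prop}

\begin{proof}
Given $\alpha,\gamma\in\Gamma$, let $m$ be the point of $[\alpha o,\gamma o]$
nearest to $o$, and choose $\beta$ with $m\in\beta D$. In a hyperbolic triangle, a
vertex with angle at least $\pi/2$ is within $\log(1+\sqrt2)<1$ of the opposite
side. So $m$ is within $1$ of $[o,\alpha o]$ and of $[o,\gamma o]$, and $\beta o$
is within $2r$ of all three sides of the triangle $(o,\alpha o,\gamma o)$. Apply
Proposition~\ref{mult} to each side. With Proposition~\ref{norm} and
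\eqref{orbit}, we get
\begin{equation}\label{gromov}
b(u_\alpha,u_\gamma)\asymp\frac{\|\alpha^{-1}\gamma\|}{\|\alpha\|\,\|\gamma\|}
\asymp\frac{\|\alpha^{-1}\beta\|\,\|\beta^{-1}\gamma\|}
{\|\beta\|\,\|\beta^{-1}\alpha\|\cdot\|\beta\|\,\|\beta^{-1}\gamma\|}
=\frac1{\|\beta\|^2}.
\end{equation}

Suppose that $\alpha_ko\to z_1$ and $\gamma_ko\to z_2$, with
$z_1,z_2\in\partial\HH^n$, and that $u_{\alpha_k}\to\xi_1$ and
$u_{\gamma_k}\to\xi_2$. The distance from $o$ to $[\alpha_ko,\gamma_ko]$ tends to
infinity if $z_1=z_2$, and stays bounded otherwise. By \eqref{gromov} and
Lemma~\ref{cone},
\[ z_1=z_2\iff b(\xi_1,\xi_2)=0\iff\xi_1=\xi_2\in\Lambda . \]
Every $z\in\partial\HH^n$ is a limit of points of $\Gamma o$. The equivalences
show that, as $\gamma o\to z$, the unit vectors $u_\gamma$ have exactly one
accumulation point $\jmath(z)$, that it lies in $\Lambda$, and that $\jmath$ is
injective. Equivariance follows from
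$u_{\alpha\gamma}=\alpha u_\gamma/|\alpha u_\gamma|$.

Finally, let $z_k\to z$. Choose $\gamma_k$ such that $\gamma_ko$ is within $1/k$
of $z_k$ in the closed ball model and $|u_{\gamma_k}-\jmath(z_k)|<1/k$. Then
$\gamma_ko\to z$, so $\jmath(z_k)\to\jmath(z)$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}
Put $\ell^\pm(v)=\jmath(v^\pm)$. By Proposition~\ref{boundary} and
\eqref{acausal}, $(\ell^+,\ell^-)$ is a continuous, equivariant, flow-invariant
map into $\cY$. Let $h$ be the Riemannian metric induced on $\Ein_n$ by the
Euclidean norm, and define
\[ g^v=\sum_{\gamma\in\Gamma}\chi_\gamma(v(0))\,\hat\gamma_*h . \]
This is a continuous equivariant family of Riemannian metrics on $\Ein_n$. We have
$g^{-v}=g^v$ and, by compactness, $g^v\asymp h$ when $v(0)\in D$.

Let $v\in\T^1\HH^n$, $t\ge0$, $\xi=\ell^+(v)$ and $w\in\T_\xi\Ein_n$. By
equivariance we may assume $v(0)\in D$. Choose $\beta$ with $v(t)\in\beta D$ and,
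for each integer $k\ge t$, choose $\gamma_k$ with $v(k)\in\gamma_kD$. By convexity
of the distance in $\HH^n$, the segment $[v(0),v(k)]$ stays within $r$ of
$[o,\gamma_ko]$. So $\beta o$ is within $2r$ of $[o,\gamma_ko]$. Since
$u_{\gamma_k}\to\xi$, \eqref{orbit} and Proposition~\ref{mult} give
\[ |\beta^{-1}\xi|=\lim_{k\to\infty}\frac{|\beta^{-1}\gamma_kx_0|}{|\gamma_kx_0|}
\asymp\frac1{\|\beta\|}. \]
In other words, the unit vector $\zeta=\hat\beta^{-1}(\xi)$ satisfies
$|\beta\zeta|\asymp\|\beta\|$.

Write $w=d_\zeta\hat\beta(u)$ with $u\in\T_\zeta\Ein_n\subset V$. Differentiating
$x\mapsto\beta x/|\beta x|$ shows that $w$ is the component of
$\beta u/|\beta\zeta|$ orthogonal to $\beta\zeta$, in the Euclidean sense. Hence
\[ |w|=\frac{|\beta\zeta\wedge\beta u|}{|\beta\zeta|^2}
\le\frac{\|{\wedge^2}\beta\|}{|\beta\zeta|^2}\,|u|\lesssim\eps(\beta)\,|u| . \]
Now $g^v(w,w)\asymp|w|^2$ and
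$g^{\phi^tv}(w,w)=g^{\beta^{-1}\phi^tv}(u,u)\asymp|u|^2$. So there is a constant
$C_0$, independent of $v$, $t$ and $w$, such that
\[ g^v(w,w)\le C_0\,\eps(\beta)^2\,g^{\phi^tv}(w,w). \]

The factor $C_0\eps(\beta)^2$ never exceeds $C_0$. Since $d(o,\beta o)\ge t-2r$,
Proposition~\ref{rankone} provides $\tau>0$, independent of $v$, such that this
factor is at most $1/2$ for $t=\tau$. Cutting $[0,t]$ into
$\lfloor t/\tau\rfloor$ intervals of length $\tau$ and a remainder, we obtain
\[ g^v(w,w)\le C_0\,2^{-\lfloor t/\tau\rfloor}g^{\phi^tv}(w,w). \]
This is the first inequality of Definition~\ref{anosov}, with $C=2C_0$ and
$a=(\log2)/\tau$. The second is the first applied to $\bar v=-\phi^tv$, because
$\ell^+(\bar v)=\ell^-(v)$ and $\phi^t\bar v=-v$. \qed

\section{Conclusion}

\subsection{The limit set}
The map $\jmath$ is a continuous injection between two $(n-1)$-spheres, so it is
onto by Borsuk--Ulam. We thus also recover the fact, proved in \cite{Bar}, that
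$\Lambda$ is equivariantly homeomorphic to $\partial\HH^n$.

\subsection{Other signatures}
The dimension of the first factor of $\RR^2\times\RR^n$ played no role. The same
proof applies to representations of $\Gamma$ into $\SO_0(k,n)$ for any $k\ge2$, if
\eqref{acausal} is taken as the hypothesis on the invariant $(n-1)$-sphere. For
the general theory in these signatures, where $\Gamma$ need not be a lattice, see
\cite{DGK1,DGK2,BK}.

\end{document}
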